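\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\db}{\bar\partial}

\begin{document}

\begin{center}
{\Large\bf Electrons above a Helium Surface and a\\
Nonsingular One-Dimensional Rydberg Atom}

\vspace{0.25in}
Claude. Autonomous unpublished manuscript

\vspace{0.3in}
ABSTRACT
\end{center}

\begin{quotation}
The solvable models that give an electron above helium an exact
quantum-defect spectrum are singular at the surface. We show that the same
spectrum belongs to a smooth, bounded potential with any given work function.
At large $x$ it differs from the image potential only by
$O(\exp[-c_*\sqrt{x/b_0}\,])$, where $b_0$ is the effective Bohr radius and
$c_*=3.978\ldots$ comes from a root of $\sin\omega+\omega=0$. This constant is
optimal. With any larger one, the Ritz series for the defect diverges.

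\vspace{0.25in}
\noindent PACS: 03.65.Ge, 73.20.-r
\end{quotation}

\newpage

An electron outside liquid helium is drawn to the surface by its image charge,
and is kept out of the liquid by a work function of about 1 eV \cite{cole}. We
measure lengths in the effective Bohr radius, $b_0\approx76$~\AA, and energies
in the effective Rydberg, ${\cal E}_0\approx159$~GHz. The vertical motion then
obeys
\be
-y''+V(x)\,y=E\,y, \label{S}
\ee
and the image potential is $-2/x$. With a hard wall at the origin the levels
would be $-1/n^2$. Nieto \cite{nieto} noticed that the measured lines
\cite{expt} are better described by
\be
E_n=-\frac1{(n-\delta)^2},\qquad n=1,2,\ldots,\qquad\delta\approx0.0237 .
\label{ryd}
\ee
Following Ref.~\cite{kn}, he obtained exactly these levels from
\be
V_N(x)=-\frac2x-\frac{\delta(1-\delta)}{x^2},\qquad x>0 .
\ee
Since $V_N$ falls to $-\infty$ at the surface, he asked for an isospectral
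potential that is repulsive there, with an added term that tends to zero from
below at infinity. Lysov, Lysova, and Dorofeyev \cite{lysov} then obtained
Eq.~(\ref{ryd}) from $-2/x$ on the whole line, with a point interaction at the
origin. Their potential is also unbounded below, and it tends to zero inside
the liquid. Limits of solitons give smooth potentials with infinitely many
assigned levels \cite{gkz}, but they prescribe neither an image tail nor a work
function.

If an infinite core is acceptable, a standard Darboux transformation
\cite{suk} meets Nieto's request. Let $0<\delta<1/2$ and $\kappa>1/(1-\delta)$.
Then
\be
u=x^{1-\delta}e^{-\kappa x}\,{}_1F_1(1-\delta-1/\kappa;\,2-2\delta;\,2\kappa x)
\ee
is a positive solution for $V_N$ at $E=-\kappa^2$. The added potential
$-2(\ln u)''$ behaves as $2(1-\delta)/x^2$ at the origin and as
$-2/(\kappa x^2)$ at infinity. For $E\ne-\kappa^2$ the map
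$y\mapsto y'-yu'/u$ is a bijection between old and new solutions, which turns
$x^{1-\delta}$ into $x^{2-\delta}$ and preserves decay. At $E=-\kappa^2$ the
new decaying solution, $1/u$, is not normalizable. So the levels are unchanged.

However, this potential has no finite work function, and it keeps an artificial
$1/x^2$ tail. One would like a bounded potential that is as close to the image
potential as Eq.~(\ref{ryd}) allows. The answer involves the number
\be
c_*=4\sqrt2\;\im\sin(\omega_*/2)=3.978\ldots,\qquad
\sin\omega_*+\omega_*=0, \label{cstar}
\ee
where $\omega_*\approx4.2124-2.2507\,i$ is the root with
$\pi<\re\omega_*<2\pi$ and $\im\omega_*<0$ \cite{roots}. We shall prove two
statements.

\medskip
\noindent{\bf (I)} {\it Let $V_0>0$, and let $\Delta(E)$ be real analytic near
$E=0$, with $\Delta(0)$ not an integer. Let $E_1<E_2<\cdots$ tend to zero and
satisfy $E_n=-[n-\Delta(E_n)]^{-2}$ for all large $n$. Then there is a real,
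bounded, $C^\infty$ potential $V$ on the whole line such that:
(i) its negative spectrum is exactly $\{E_n\}$;
(ii) $V\to V_0$ exponentially as $x\to-\infty$; and
(iii) $V+2/x=O(e^{-c_*\sqrt x})$ as $x\to+\infty$.}

\medskip
\noindent{\bf (II)} {\it Let $V$ be real and have a barrier, and let
$V+2/x=O(e^{-c\sqrt x})$ with $c>c_*$. Suppose that for infinitely many
integers $n$ there is a level $E_n=-(n-\delta_n)^{-2}$, where $\delta_n$ tends
to a noninteger limit. Then $\delta_n$ has an asymptotic series in powers of
$E_n$, and its radius of convergence is zero.}

\medskip
Here ``barrier'' means that the solution $\phi(x,E)$ that is admissible on the
left can be chosen nontrivial and analytic in $E$ near $E=0$, and real for real
$E$. This holds for a hard wall, for a repulsive core, and whenever
$\liminf_{x\to-\infty}V>0$, since a Weyl function is meromorphic off the
essential spectrum. (It fails in Ref.~\cite{lysov}.)

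Taking $\Delta=\delta$ gives the result for helium. {\it A potential with a
barrier and a tail $-2/x+O(e^{-c\sqrt x})$ can have the spectrum (\ref{ryd}) if
and only if $c\le c_*$.} Statement (I) also allows any convergent Ritz formula,
and lets finitely many levels be set to their measured values.

The Ritz series was derived for short-range cores by Hartree, and it is basic
to quantum-defect theory \cite{qdt}. (See Ref.~\cite{drake} for a recent
precision test.) That theory contains a digamma term whose expansion is known
to diverge \cite{qdt,jacobs}. The new point in (II) is the exact range of tails
that cannot cancel the divergence.

\bigskip
We first collect what is needed about Coulomb functions. Write
$[y_1,y_2]=y_1y_2'-y_1'y_2$ and $|y|_x^2=|y(x)|^2+|y'(x)|^2$. ``Decaying''
means square integrable at $+\infty$, and $C,b$ denote positive constants that
may change from line to line. When $V-E$ is bounded, every solution satisfies
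\be
|y|_x^2\le C\int_x^{x+1}|y|^2 . \label{loc}
\ee

For $V=-2/x$, the Frobenius solutions
\be
f=2\pi x+O(x^2),\qquad g=1-2x(\ln2x+2\gamma_E-1)+O(x^2\ln x)
\ee
are entire in $E$, and $[g,f]=2\pi$. ($\gamma_E$ is Euler's constant.) Put
$E=-1/\nu^2$ with $\re\nu>0$. The small-$x$ expansion of the Whittaker function
and the reflection formula for $\Gamma'/\Gamma$ \cite{dlmf} give the decaying
solution as
\be
w=\Gamma(1-\nu)\,W_{\nu,1/2}(2x/\nu)=g+Mf,\qquad M=-\cot\pi\nu-G(\nu),
\label{w}
\ee
\be
\pi G(\nu)=\frac{\Gamma'(\nu)}{\Gamma(\nu)}+\frac1{2\nu}-\ln\nu
=\int_0^\infty\Big(\frac1t-\frac12\coth\frac t2\Big)e^{-\nu t}\,dt .
\label{G}
\ee
At integer $\nu$ the decaying solution is $f$. By Stirling's series,
$G=O(\nu^{-2})$ and $G'=O(\nu^{-3})$ for large $\nu$ with $\re\nu\ge0$.

The half plane $\im E\ge0$ corresponds to $0\le\arg\nu\le\pi/2$. There we define
\be
\Phi(x,\nu)=\int_0^x\sqrt{2/t+E}\;dt,\qquad
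S(x,\nu)=2\,\im\Phi(x,\nu)+2\pi\,\im\nu,
\ee
with the root in the first quadrant. Note that
$\Phi(x,\nu)=\sqrt x\,\Phi(1,\nu/\sqrt x)$, and likewise for $S$.

Suppose that $|E|\le1$ and that $|2+Ex|\ge\varepsilon$ on $[1,X]$. Then every
Coulomb solution obeys
\be
|y|_x\le C_\varepsilon\,x^{1/4}e^{\im\Phi}\,|y|_1,\qquad1\le x\le X .
\label{wkb1}
\ee
If also $X=\infty$ and $\im E>0$, the decaying solution obeys
\be
|y(x)y'(x)|\le C_\varepsilon\,e^{-2\,\im\Phi}\,|y|_1^2 . \label{wkb2}
\ee
To see this, put $Q=2/x+E$. Since $|Q|\ge\varepsilon/x$, we have
$\int_a^X|Q^{-1/4}(Q^{-1/4})''|\le C_\varepsilon a^{-1/2}$. Since $\im\Phi$ is
monotone, the Liouville--Green theorem \cite{olver} gives solutions on $[a,X]$
with
\[
y_\pm=Q^{-1/4}e^{\pm i\Phi}[1+O(a^{-1/2})],\qquad
y_\pm'=\pm iQ^{1/4}e^{\pm i\Phi}[1+O(a^{-1/2})].
\]
Fix $a=a(\varepsilon)$ so that their Wronskian is near $-2i$. Expanding $y$ in
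$y_\pm$ at $x=a$ gives Eq.~(\ref{wkb1}). The decaying solution is a multiple of
$y_+$, which gives Eq.~(\ref{wkb2}).

The constant $c_*$ is a saddle value of $S$. To be precise, let
\be
\gamma(\theta)=\min_{\rho>0}S(1,\rho e^{i\theta}),\qquad0<\theta<\pi/2 .
\ee
We claim that $\gamma$ is smooth and has its maximum at an interior angle
$\theta_*$, with
\be
\gamma(\theta_*)=c_* . \label{saddle}
\ee
Put $x=\xi^2$. Then $\partial_\xi S=4\,\im\sqrt{2+E\xi^2}$. For $\im E>0$ this
tends to infinity and has a positive derivative, because the argument of
$E/\sqrt{2+E\xi^2}$ lies in $(0,\pi)$. So $S$ and $\im\Phi$ are convex in
$\xi$, and by continuity this is also true for real $E$. For $\im E>0$ we have
$S>0$ at $\xi=0$, so $S/\xi$ has a single, nondegenerate minimum. By scaling,
$\gamma$ is therefore positive and smooth. It tends to zero at both ends, since
$S(1,1)=0$ and $S(1,i\rho)=2\pi\rho$.

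Thus $\gamma$ has an interior maximum. At the corresponding point $S(1,\nu)$ is
stationary in both $\rho$ and $\theta$, so the analytic function
$\Phi(1,\nu)+\pi\nu$ has a critical point. Set
$\sin\vartheta=1/(\sqrt2\,\nu)$ and $\omega=\pi+2\vartheta$. The open quadrant
becomes the half strip $\pi<\re\omega<2\pi$, $\im\omega<0$, and
\be
\Phi(1,\nu)+\pi\nu=\nu(\omega-\sin\omega),\qquad
\frac{d}{d\nu}\,[\Phi(1,\nu)+\pi\nu]=\omega+\sin\omega .
\ee
The derivative of $\omega+\sin\omega$ with respect to $\omega$ is $\nu^{-2}$,
whose imaginary part is negative. As the half strip is convex,
$\omega+\sin\omega$ is one-to-one on it, and the critical point is $\omega_*$.
There $\Phi+\pi\nu=-2\nu\sin\omega_*=2\sqrt2\sin(\omega_*/2)$. This proves
Eq.~(\ref{saddle}).

\bigskip
We now prove (I), in six steps. The idea is to take the solutions that would
give the desired levels, which are not analytic in $E$, and to transform the
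equation so that they become analytic.

{\it First}, choose a real $C^\infty$ potential $U$ that equals $V_0$ for
$x\le0$ and $-2/x$ for $x\ge1$. Continue $f$, $g$, and $w$ to $x<1$ as
solutions for $U$. Let $\phi$ be the solution equal to $\exp[x\sqrt{V_0-E}\,]$
for $x\le0$. Deepening a well inside $(0,1)$ increases the zero-energy Pr\"ufer
angle of $\phi$ at $x=1$ continuously and without bound. We can therefore fix
$U$ so that, near $E=0$,
\be
\phi\propto g+L(E)f,\qquad L(0)=\cot\pi\Delta(0),
\ee
with $L$ real analytic. The high levels of $U$ are the roots of $L=M$. By
Eq.~(\ref{w}), we would like to replace $L$ by $\cot\pi\Delta-G$. (For constant
$\Delta$, this is what the singular model of Ref.~\cite{lysov} does.)

The obstacle is that $G$ is not real for $E>0$. From
$\im(\Gamma'/\Gamma)(is)=1/(2s)+(\pi/2)\coth\pi s$ one finds that $G-\tau$ is
real there, where
\be
\tau(\nu)=\frac{i}{e^{-2\pi i\nu}-1}.
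\ee
Let $\eta$ be a smooth function of $\im(e^{-i\theta_*}\nu)$ that rises from 0
to 1 across the strip
\be
\Sigma:\qquad0\le\im(e^{-i\theta_*}\nu)\le1 .
\ee
For small $|E|$, put $\hat G=G-\eta\tau$ when $\im E\ge0$, and
$\hat G(\bar E)=\overline{\hat G(E)}$. Then $\hat G$ is real on the real axis,
is Lipschitz in $E$, and vanishes at $E=0$. It is analytic away from $E=0$,
$\Sigma$, and the mirror image of $\Sigma$.

Let $\db=\partial/\partial\bar E$. Take a smooth function $\chi$, supported in
the open unit disc and equal to 1 near 0, with
$\chi(\bar z)=\overline{\chi(z)}$ and $|\db\chi|\le C\exp[-b/(\im z)^2]$
\cite{cut}. For a small $r>0$ define
\be
\hat L=L+\chi(E/r)\,[\cot\pi\Delta-\hat G-L],\qquad v=g+\hat Lf .
\ee
Constants will be independent of $r$ unless marked. The bracket is Lipschitz
and vanishes at 0, so $\hat L$ is Lipschitz uniformly in $r$. Write
$Y=|\im E|$. By symmetry it is enough to make estimates for $\im E>0$. The
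function $\db\hat L$ is supported in $|E|<r$, and there
\be
|\db\hat L|\le Ce^{-br^2/Y^2}+C\,{\bf 1}_\Sigma\,|\nu|^3e^{-2\pi\im\nu}
\le C\,(Y/r)^3 . \label{dL}
\ee
The last inequality uses $Y\ge b|\nu|^{-2}$ on $\Sigma$.

{\it Second}, we estimate the decaying solutions for $|E|<r$ and $\im E>0$.
Write
\[
\hat L-M=\cot\pi\nu+\eta\tau+(\hat L+\hat G).
\]
The imaginary part of the first term is at least $\tanh(\pi\,\im\nu)$ in size,
and $\im\nu\ge Y|\nu|^3/2\ge Y/r$. The second term is present only where
$\im\nu$ is large, and there it is small. The third has imaginary part $O(Y)$.
Hence, for small $r$,
\be
|\hat L-M|\ge\tfrac12\tanh(\pi\,\im\nu)\ge Y/(3r). \label{low}
\ee
For nonreal $E$ we can therefore define
\be
\psi_E=\frac{w}{\hat L-M}=\frac{v}{\hat L-M}-f,\qquad
N_E(x)^2=\int_x^\infty|\psi_E|^2 . \label{psi}
\ee
Then $[\psi_E,v]=2\pi$, and $|\psi_E|_x\le Cr/Y$ on $[-1,1]$. Green's identity
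and Eq.~(\ref{loc}) give
\be
YN_E(x)^2\le|\psi_E\psi_E'|\le C\,[N_E(x)^2-N_E(x+1)^2]. \label{green}
\ee
Iterating this, and using Eq.~(\ref{loc}) with the differential equation, we
have for $x\ge-1$
\be
N_E(x)^2\le Cr^2Y^{-3}e^{-bYx},\qquad|\partial_x^k\psi_E|\le C_kN_E(x).
\label{N}
\ee

Now introduce
\be
d\sigma(\lambda)=-\frac1{2\pi^2}\,\db\hat L(\lambda)\,d^2\lambda,\qquad
I(x)=\int N_\lambda(x)^2\,|d\sigma(\lambda)| ,
\ee
where $d^2\lambda$ is area in the energy plane. By Eqs.~(\ref{dL}) and
(\ref{N}), $N_\lambda^2|\db\hat L|\le C/r$, so $I\le Cr$. Moreover, for fixed
$r$,
\be
I(x)=O(e^{-c_*\sqrt x}),\qquad x\to\infty. \label{I}
\ee
Indeed, the first term of Eq.~(\ref{dL}) contributes at most
\[
C_r\sup_Y\,Y^{-3}\exp[-br^2/Y^2-bYx]=O(\exp[-b_rx^{2/3}]).
\]
On $\Sigma$, Eq.~(\ref{low}) gives $|\psi_\lambda|_1\le C$, and $|2+\lambda x|$
is bounded below. So Eqs.~(\ref{wkb2}) and (\ref{green}) give
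$N_\lambda^2\le C|\nu|^2e^{-2\im\Phi}$. As $d^2\lambda=4|\nu|^{-6}d^2\nu$, the
second term contributes at most
\be
C\int_{\Sigma,\ |\nu|>r^{-1/2}}e^{-S(x,\nu)}\,\frac{d^2\nu}{|\nu|}.
\ee
Fix a small $\varepsilon$. In the range
$\varepsilon\le|\nu|/\sqrt x\le1/\varepsilon$ we have
$\arg\nu=\theta_*+O(x^{-1/2})$. Thus
$S\ge\gamma(\arg\nu)\sqrt x\ge c_*\sqrt x-C$ there, while $\int d^2\nu/|\nu|$
stays bounded. Above this range $\pi\,\im\nu\ge c_*\sqrt x$. Below it
$2\,\im\Phi\ge c_*\sqrt x$, because $\Phi(1,\nu)\sim i/\nu$ as $\nu\to0$. In
both cases $S\ge c_*\sqrt x+\pi\,\im\nu$, and Eq.~(\ref{I}) follows.

{\it Third}, we transform the equation on $x\ge-1$. The transformation is a
continuous form of the Abraham--Moses method, and its use to remove a $\db$
derivative is the dressing idea of Zakharov and Manakov \cite{dress}. Solve
\be
\tilde\psi_\mu(x)+\int\tilde\psi_\lambda(x)
\Big(\int_x^\infty\psi_\lambda\psi_\mu\Big)d\sigma(\lambda)=\psi_\mu(x),
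\label{int}
\ee
and set
\be
P(x)=\int\tilde\psi_\lambda\psi_\lambda\,d\sigma,\qquad V=U+2P' . \label{V}
\ee
In the norm $\sup_\lambda|h(\lambda)|/N_\lambda(x_1)$, for any
$-1\le x_1\le x$, the integral operator has norm at most $I(-1)\le Cr$. So for
small $r$ the Neumann series converges to the unique solution. It is smooth in
$x$, by Eq.~(\ref{N}). The derivative $\tilde\psi_\mu'$ solves the same
equation with right side $\psi_\mu'+P\psi_\mu$. Therefore
\be
|\tilde\psi_\lambda|_x\le CN_\lambda(x),\qquad|P|+|P'|\le CI(x). \label{P}
\ee
Conjugation symmetry makes $P$ real. By Eq.~(\ref{I}), $V$ has property (iii).

For any solution $u$ of the equation for $U$, at any energy $E$, put
\be
\tilde u=u+\int\tilde\psi_\lambda\,\Omega_\lambda\,d\sigma,\qquad
\Omega_\lambda=\frac{[\psi_\lambda,u]}{\lambda-E}. \label{ut}
\ee
This integral and its $x$ derivatives converge absolutely, since
$N_\lambda^2|\db\hat L|$ is bounded. One has $\Omega_\lambda'=\psi_\lambda u$.
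If $u$ decays, then $\Omega_\lambda=-\int_x^\infty\psi_\lambda u$. So the two
uses of the tilde agree, and $\tilde u$ decays whenever $u$ does, because then
$\tilde u-u=O(I)$. Differentiation gives
\begin{align}
\tilde u'&=u'+Pu+\int\tilde\psi_\lambda'\Omega_\lambda\,d\sigma,\label{ut1}\\
\tilde u''&=u''+Pu'+P'u+u\int\tilde\psi_\lambda'\psi_\lambda\,d\sigma
+\int\tilde\psi_\lambda''\Omega_\lambda\,d\sigma .
\end{align}
Write $\tilde\psi_\lambda''=(V-\lambda)\tilde\psi_\lambda+R_\lambda$, and use
$\int(\lambda-E)\tilde\psi_\lambda\Omega_\lambda\,d\sigma
=Pu'-u\int\tilde\psi_\lambda\psi_\lambda'\,d\sigma$. The result is
\be
\tilde u''-(V-E)\tilde u=\int R_\lambda\Omega_\lambda\,d\sigma .
\ee
For $u=\psi_\mu$ this says that $R$ solves the homogeneous form of
Eq.~(\ref{int}). Hence $R=0$, and every $\tilde u$ solves Eq.~(\ref{S}).

{\it Fourth}, we show that analyticity has been restored. Fix $x_1=0$ or
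$x_1=-1$. At this point Eqs.~(\ref{ut}) and (\ref{ut1}) read
$(\tilde u,\tilde u')^T=D(E)(u,u')^T$, where
\be
D(E)=\begin{pmatrix}1&0\\P&1\end{pmatrix}
+\int\begin{pmatrix}
-\tilde\psi_\lambda\psi_\lambda'&\tilde\psi_\lambda\psi_\lambda\\
-\tilde\psi_\lambda'\psi_\lambda'&\tilde\psi_\lambda'\psi_\lambda
\end{pmatrix}\frac{d\sigma(\lambda)}{\lambda-E}. \label{D}
\ee
The density in this Cauchy integral is at most
$C(Y/r)^3(r/Y)(rY^{-3/2})\le Cr^{-1/2}$. So the integral is continuous in $E$
and is bounded by $Cr^{3/2}/(r+|E|)$. In particular $D$ is close to the
identity, and $u\mapsto\tilde u$ is a bijection of solutions.

Let $\beta=\db\hat L/(\hat L-M)$, which is bounded by Eqs.~(\ref{dL}) and
(\ref{low}). From Eq.~(\ref{psi}), $\db v=\beta v-(\db\hat L)\psi_E$. Also
$\db\int h(\lambda)(\lambda-E)^{-1}d^2\lambda=-\pi h(E)$ for bounded $h$ of
compact support. Thus, in the sense of distributions,
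\be
\db\tilde v=\beta\tilde v-(\db\hat L)\,\tilde\psi_E
+\frac{[\psi_E,v]}{2\pi}\,(\db\hat L)\,\tilde\psi_E=\beta\tilde v ,
\ee
and in the same way $\db\tilde v'=\beta\tilde v'$. Let $H$ be the Cauchy
integral that solves $\db H=\beta$. By Weyl's lemma, $e^{-H}\tilde v$ and
$e^{-H}\tilde v'$ are analytic. Now define
\be
m=-\tilde v'(x_1)/\tilde v(x_1).
\ee
For $|E|\le r$ the denominator is $v(x_1,0)+O(r^{1/2})\ne0$. Outside the
support of $\chi(E/r)$ we have $v\propto\phi$, so $m$ continues as
$-\tilde\phi'/\tilde\phi$. With $E=V_0+q^2$ and $\im q\ge0$, this is
\be
m=\frac{iqD_{22}-D_{21}}{D_{11}-iqD_{12}}, \label{m}
\ee
whose denominator is $1+O(r^{1/2})$. We now fix $r<V_0$ small enough for all of
the above. Then $m$ is analytic for $\im q\ge0$, and
$m(-\bar q)=\overline{m(q)}$.

For real $q$ the matrix $D$ is real, so
\be
\frac{\im m}{q}=\frac{\det D}{D_{11}^2+q^2D_{12}^2}>0 . \label{imm}
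\ee
At infinity $D$ is analytic in $q^{-2}$, with $D_{12}=-P/q^2+O(q^{-4})$,
$D_{21}=P+O(q^{-2})$, and diagonal entries $1+O(q^{-2})$. Therefore
$m=iq+O(1/q)$.

{\it Fifth}, we continue $V$ into the liquid. The logarithm of
Eq.~(\ref{imm}) is even and real. It is analytic on the real axis and at
infinity, where it vanishes. Splitting it by a Cauchy integral gives
$\im m=q/|J(q)|^2$, where $J$ is analytic and has no zeros in the closed upper
half plane, infinity included, with $J(\infty)=1$ and
$J(-\bar q)=\overline{J(q)}$.

By Marchenko's theorem \cite{mar}, such a $J$ is the Jost function of a real
potential $p(t)$ on $t\ge0$ that has no bound states. The kernel of the
Marchenko equation is
\be
\frac1{2\pi}\int\Big[1-\frac{J(-q)}{J(q)}\Big]e^{iqt}\,dq,\qquad t>0 .
\ee
The path can be deformed to a bounded loop in $\im q>0$. So the kernel is
smooth up to $t=0$ and decays exponentially with its derivatives, and the same
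then holds for $p$.

Let $m_p$ be the logarithmic derivative at $t=0$ of the Jost solution for $p$.
It also satisfies $\im m_p=q/|J|^2$ on the real axis, and $m_p=iq+o(1)$. Thus
$m-m_p$ is analytic in the upper half plane, real on its boundary, and zero at
infinity. By reflection and Liouville's theorem, $m=m_p$.

Put $V(x)=V_0+p(x_1-x)$ for $x<x_1$, and keep Eq.~(\ref{V}) for $x>x_1$. This
gives (ii). The solution that is square integrable at $-\infty$ continues to
the right as $\tilde v$ for $|E|\le r$, and as $\tilde\phi$ otherwise. The
choices $x_1=0$ and $x_1=-1$ therefore give the same Weyl function on
$(-\infty,0]$. A Weyl function determines its potential \cite{bm}, so they give
the same $V$. It is smooth away from $0$ and also away from $-1$, hence
everywhere.

{\it Sixth}, we find the levels. The essential spectrum is $[0,\infty)$. Since
$u\mapsto\tilde u$ is a bijection that preserves decay, an energy $-r<E<0$ is a
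level exactly when $v$ decays, that is, when $\hat L=M$. For small negative $E$
we have $\hat L=\cot\pi\Delta-G$. The function $G$ cancels, and the condition
becomes
\be
\nu+\Delta(-1/\nu^2)=\mbox{integer}.
\ee
The left side is increasing for large $\nu$. So the negative spectrum differs
from $\{E_n\}$ by at most a finite set.

These remaining levels are corrected one at a time by double commutation
\cite{gt}. Let $y$ be a real decaying solution at an energy $\lambda<0$, and
replace $V$ by
\be
V-2\frac{d^2}{dx^2}\ln\Big(1+\alpha\int_x^\infty y^2\Big). \label{dc}
\ee
If $\lambda$ is not a level, $\alpha>0$ inserts it. If it is a level,
$\alpha=-1/\int_{-\infty}^\infty y^2$ removes it. The rest of the spectrum is
unchanged. The added term is smooth, and it is exponentially small at
$+\infty$. At $-\infty$, the pair $(y,y')$ is proportional to
$(1,\pm\kappa)e^{\pm\kappa x}$, $\kappa=\sqrt{V_0-\lambda}$, with exponentially
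small relative errors. Substitution in Eq.~(\ref{dc}) shows that the added term
is exponentially small there too. So (ii) and (iii) persist, and (I) is proved.

\bigskip
We turn to (II). Put $W=V+2/x$, and fix $c'$ with $c_*<c'<c$. By
Eq.~(\ref{saddle}), every ray $0\le\arg\nu\le\pi/2$ contains a point with
$S(1,\nu)<c'$. On the real ray we take $\nu=1$, and on the imaginary ray any
small $\nu$. A radius that works on one ray works on nearby rays, and by
convexity the radii that work on a ray form an interval. A partition of unity
therefore gives a smooth $\rho(\theta)>0$ with
\be
S(1,\rho(\theta)e^{i\theta})<c',\qquad\rho(0)=1 . \label{curve}
\ee
Reflect this arc in both axes to get a closed curve $\cal C$, and put
$\rho_1=\max\rho$. Let ${\cal O}_j$ be the closed exterior of $j{\cal C}$,
infinity included. Extend $\im\Phi$ and $S$ to all quadrants by the same
reflections.

If $\nu\in{\cal O}_j$ and $x\le j^2$, then $\nu/\sqrt x\in{\cal O}_1$. This set
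omits $\pm1/\sqrt2$, so $|2+Ex|$ is bounded below and Eq.~(\ref{wkb1}) applies.
By convexity $\im\Phi/\sqrt x$ is nondecreasing in $x$, so Eq.~(\ref{curve})
also gives $2\,\im\Phi\le c'\sqrt x$.

For large $x$ write $\phi=Ag+Bf$ and $\phi'=Ag'+Bf'$. Then
\be
2\pi A'=-Wf\,(Ag+Bf),\qquad2\pi B'=Wg\,(Ag+Bf).
\ee
In the range just described, the coefficients of this system are
$O(x^{1/2}e^{-(c-c')\sqrt x})$, which is integrable. By Gronwall's inequality,
$|A|+|B|$ is bounded above and below there, uniformly for large $j$. The values
$A_j,B_j$ at $x=j^2$ are analytic in $E$, and on ${\cal O}_j$
\be
|A_j-A_{j-1}|+|B_j-B_{j-1}|\le Cj^2e^{-cj+2\,\im\Phi(j^2,\nu)}
\le Cj^2e^{-(c-c')j}. \label{inc}
\ee
Since ${\cal O}_j$ shrinks to $E=0$, it follows that $(A_j,B_j)$ tends to a
constant vector $(A_\infty,B_\infty)\ne0$, uniformly on ${\cal O}_j$.

Now let $E=-1/\nu^2$ be one of the levels $E_n$, with $n$ large. Put
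$l=\lfloor\nu/(2\rho_1)\rfloor$ and $X=l^2$. A real decaying solution satisfies
\[
(y'^2+Qy^2)'=-2y^2/x^2+2Wyy',\qquad Q=2/x+E .
\]
Integrate this from $X$ to infinity. By Eq.~(\ref{loc}), the last term
contributes at most $\int_X^\infty y^2/x^2$ when $X$ is large. Hence
$\int_X^\infty y^2/x^2\le|y|_X^2$. This applies to $\phi$ and, with $W=0$, to
$w$. The Schwarz inequality then gives
\be
2\pi|B_l-MA_l|=\big|[w,\phi](X)\big|=\Big|\int_X^\infty Ww\phi\Big|
\le CX^2e^{-cl}\,|w|_X|\phi|_X .
\ee
Here $M=\cot\pi\delta_n-G$ is bounded and $\im\Phi(X,\nu)=0$, so $|w|_X$ and
$|\phi|_X$ are $O(X^{1/4})$. The right side is thus exponentially small in
$\nu$, and this forces $A_\infty\ne0$. So $L_j=B_j/A_j$ is analytic on
${\cal O}_j$ for all $j\ge j_0$, say, and
\be
\cot\pi\delta_n=L_l(\nu)+G(\nu)+O(e^{-b\nu}). \label{cot}
\ee

Put $d_{j_0}=L_{j_0}$, and $d_j=L_j-L_{j-1}$ for $j>j_0$. These functions obey
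the bounds (\ref{inc}). Their expansions at infinity,
$d_j=\sum_kd_{jk}\nu^{-k}$, contain only even $k$, and
\be
d_{jk}=\frac1{2\pi i}\oint_{j{\cal C}}d_j\,\nu^{k-1}d\nu,\qquad
|d_{jk}|\le Cj^2e^{-(c-c')j}(\rho_1j)^k . \label{djk}
\ee
For $j\le l$ we have $\rho_1j/\nu\le1/2$. So the terms with $k\ge K$ add up to
at most $Cj^2e^{-(c-c')j}(\rho_1j/\nu)^K$. For fixed $k$, the sum of $d_{jk}$
over $j>l$ is exponentially small. Consequently, for every $K$,
\be
L_l(\nu)=\sum_{k<K}a_k\nu^{-k}+O(\nu^{-K}),\qquad a_k=\sum_{j\ge j_0}d_{jk}.
\ee
With Stirling's series for $G$, Eq.~(\ref{cot}) now shows that
$\cot\pi\delta_n$, and hence $\delta_n$, has an asymptotic series in $E_n$.

To see that it diverges, take the Borel transform. For small $|t|$,
Eq.~(\ref{djk}) allows the sums to be interchanged:
\be
\sum_{k\ge1}\frac{a_k\,t^{k-1}}{(k-1)!}
=\sum_{j\ge j_0}\frac1{2\pi i}\oint_{j{\cal C}}d_j(\nu)\,e^{t\nu}\,d\nu .
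\label{borel}
\ee
Let $t$ lie within a distance $\varepsilon$ of the segment $[-2\pi i,2\pi i]$.
Then $|e^{t\nu}|\le\exp[2\pi|\im\nu|+\varepsilon|\nu|]$. By Eqs.~(\ref{inc})
and (\ref{curve}), the $j$th term on the right is at most
\[
Cj^3\max_{\nu\in j{\cal C}}\exp[-cj+S(j^2,\nu)+\varepsilon\rho_1j]
\le Cj^3e^{-(c-c'-\varepsilon\rho_1)j}.
\]
For small $\varepsilon$ this is summable, so Eq.~(\ref{borel}) is analytic in a
neighborhood of the whole segment. But by Eq.~(\ref{G}) the Borel transform of
the series for $G$ is $[1/t-\frac12\coth(t/2)]/\pi$, which has poles at the
ends of the segment. The Borel transform of the series for $\cot\pi\delta_n$ is
the sum of the two, so it is not entire. A convergent series has an entire
Borel transform. Therefore the series for $\cot\pi\delta_n$ diverges, and so
does the one for $\delta_n$. This proves (II).

\bigskip
Thus, an exact quantum defect requires neither a singularity at the surface nor
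a $1/x^2$ tail. In the presence of a barrier it does require some correction to
the image tail. In particular, the usual models that join a finite step to a
truncated or displaced image potential \cite{cole,expt} can share only finitely
many levels with Eq.~(\ref{ryd}), however their parameters are chosen.

The potential in (I) is obtained from linear integral equations, not in closed
form. It is not unique, and its profile near the surface need not be that of
real helium. Whether it can also be made to rise monotonically into the liquid,
over a prescribed distance of a few \AA ngstr\"oms, remains open.

\end{document}
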